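\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[Regularity at a Lagrangian submanifold of radial points]{A short proof of microlocal regularity at a Lagrangian submanifold of radial points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A21, 35S05}

\begin{document}

\begin{abstract}
Let $P$ be a pseudodifferential operator whose Hamilton vector field is radial along a conic Lagrangian submanifold of its characteristic set. Haber and Vasy showed that the Sobolev regularity of a distribution $u$ at one point of this submanifold follows from hypotheses on $u$ and $Pu$ near that point, the hypotheses being different above and below a threshold. We give a short proof of their theorem, in the same generality and with the same thresholds. A Lie bracket identity and a Moser argument make the Hamilton vector field linear. One family of smoothing operators then gives a differential inequality in the regularization parameter, and the two halves of the theorem come from integrating it in the two directions.
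\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of solutions of a pseudodifferential equation at points where the Hamilton vector field is radial. The propagation theorem of Duistermaat and H\"ormander \cite{DH} is empty at such points. Melrose \cite{Melrose} and Vasy \cite{Vasy} proved estimates for a whole submanifold of radial points at once; see \cite[Section E.4]{DZ} and \cite{HJS} for later accounts. Haber and Vasy \cite{HV} showed that, when the submanifold is Lagrangian, hypotheses and conclusion can both be localized to one of its points. We reprove this result, \cite[Theorems 1.4 and 1.5]{HV}. The variants in \cite{HV} for absorbing families and for Lagrangian regularity are not treated here.

We know of two earlier approaches to the localized statement. The proof in \cite{HV} puts the Lagrangian in symplectic normal form, finds approximate eigenfunctions of the flow, blows up the radial set, and applies the theorem of \cite{DH}. It then constructs different commutants and regularizers above and below the threshold, and above the threshold it regularizes a second time in order to integrate by parts. Haber \cite{Haber} later reduced classical operators of this type to the model $zD_z+p_0(y)$, using Fourier integral operators, formal power series and Nelson's proof of the Sternberg theorem. The proof below uses none of these steps, nor the sharp G\r{a}rding inequality. Its only prerequisites are the flow of a vector field and the basic symbol calculus.

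Two observations account for this. The first is that, for a suitably normalized $P$, the difference between the radial and the Hamilton vector fields is \emph{Euler-like} along the Lagrangian. It is therefore linearized by the short Moser argument of Bursztyn, Lima and Meinrenken \cite{BLM}, which we reproduce following \cite{Meinrenken}. Coordinates of the resulting kind can also be read off from \cite{Haber}, but they are much easier to obtain when they are not required to be symplectic. The second observation is that in these coordinates the Hamilton derivative of the regularizer equals its logarithmic derivative in the regularization parameter. The sign of this term then no longer matters, and one smoothing regularizer serves on both sides of the threshold.

The surrounding scheme, a positive commutator written as a sum of squares and an induction by half derivatives, is the standard one, as in \cite{HV}. Differential inequalities in a regularization parameter are familiar from Mourre's method \cite{Mourre}. Wang \cite{Wang} uses frequency cutoffs at scale $1/h$ in radial estimates, with a separate regularization step, to reach the threshold in Besov spaces.

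In the rest of this section we fix notation, state the theorems and sketch the argument. In Section~\ref{sect:dynamics} we normalize $P$ and linearize its Hamilton vector field. In Section~\ref{sect:commutator} we prove the theorems, given a family of operators which is constructed in Section~\ref{sect:construction}.

\subsection{Basic Setup}

Let $X$ be an $n$-dimensional manifold without boundary, with a smooth positive density. The pairing $\pair{\cdot,\cdot}$ is linear in the first slot, and $\|\cdot\|$ is the $L^2$ norm. We write $\Psi^k$ for the properly supported pseudodifferential operators with symbols in $S^k=S^k_{1,0}$, not necessarily classical. Let $\kappa:T^*X\setminus o\to S^*X$ be the quotient by dilations, and let $R=\xi\cdot\partial_\xi$ be the radial vector field. The Sobolev wavefront set $\WF^s(u)$ is the closed set of points of $S^*X$ at which $u$ is not microlocally in $H^s$.

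We use the following parts of the calculus \cite[Section 18.1]{Hormander}: Sobolev continuity, elliptic parametrices, microlocal elliptic regularity, and the principal symbol formulas
$$\sigma(AB)=\sigma(A)\sigma(B),\qquad \sigma(A^*)=\overline{\sigma(A)},\qquad \sigma(i[A,B])=H_{\sigma(A)}\sigma(B).$$
For bounded families of operators, the remainders in these formulas are bounded families of one order lower.

Call a bounded family $(A_h)_{0<h\le1}$ in $\Psi^k$ \emph{localized in} a compact set $K\subset S^*X$ if each $A_h$ is smoothing, the Schwartz kernels are supported in a fixed compact set, and the full symbols are of order $-\infty$ outside $K$, uniformly in $h$. For such a family, if $K\cap\WF^r(u)=\emptyset$, then
\begin{equation}\label{eq:bounds}
\sup_h\|A_hu\|<\infty\ \text{ if } k\le r,\qquad
\sup_h|\pair{A_hu,u}|<\infty\ \text{ if } k\le 2r.
\end{equation}
Indeed, write $u=u'+u''$ with $u'\in H^r_{\mathrm{loc}}$ and $\WF(u'')\cap K=\emptyset$. Then $A_hu''$ and $A_h^*u''$ are bounded in $C_c^\infty$, and Sobolev continuity handles $u'$.

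\subsection{Radial points and thresholds}

Throughout, $P\in\Psi^m$ has a real homogeneous principal symbol $p$, and $\Lambda\subset p^{-1}(0)$ is a conic Lagrangian submanifold at each point of which $H_p$ is a nonzero multiple of $R$. We fix $q\in\kappa(\Lambda)$ and put $\hS=\kappa(p^{-1}(0))$.

Choose a positive function $\zeta$ on $T^*X\setminus o$, homogeneous of degree $1$. The vector field $\zeta^{1-m}H_p$ descends to a vector field $W_p$ on $S^*X$. Let
$$\Gamma_q=\{w\in\hS\setminus\{q\}\ :\ \exp(tW_p)w\to q\text{ as }t\to+\infty\text{ or as }t\to-\infty\}.$$
Multiplying $p$ by a nowhere vanishing homogeneous function only reparametrizes the trajectories in $\hS$, so it does not change $\Gamma_q$. In \cite{HV}, points outside $\hS$ are also allowed in $\Gamma_q$; omitting them can only weaken the hypothesis below.

Let $\gamma\in S^{m-1}$ be a real representative of $\sigma_{m-1}\bigl(\frac{P-P^*}{2i}\bigr)$. The function $\lambda=-H_p\zeta$ does not vanish near the ray $\kappa^{-1}(q)$, so $f=\gamma\zeta/\lambda$ is a symbol of order $0$ there. Set
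$$f_-=\liminf_{\kappa(w)\to q,\ \zeta(w)\to\infty}f(w),\qquad
f_+=\limsup_{\kappa(w)\to q,\ \zeta(w)\to\infty}f(w).$$

\subsection{Statement of Theorems}

We begin with the case which covers classical operators.

\begin{thm}[{\cite[Theorem 1.4]{HV}}]\label{thm:classical}
Suppose that $\gamma$ is homogeneous for large $\zeta$, so that $f$ defines a function on $S^*X$ near $q$. Let $s_0=f(q)+\frac{m-1}2$ and let $s_1>s_0$. Then the following hold for every $u\in\mathcal D'(X)$.
\begin{enumerate}
\item[(i)] If $s<s_0$, and some neighborhood $U_0$ of $q$ meets neither $\WF^{s-m+1}(Pu)$ nor $\Gamma_q\cap\WF^s(u)$, then $q\notin\WF^s(u)$.
\item[(ii)] If $s>s_1$ and $q\notin\WF^{s_1}(u)\cup\WF^{s-m+1}(Pu)$, then $q\notin\WF^s(u)$.
\end{enumerate}
\end{thm}

This is the case $f_-=f_+=f(q)$ of the general theorem.

\begin{thm}[{\cite[Theorem 1.5]{HV}}]\label{thm:general}
With no homogeneity assumption on $\gamma$, statements \textup{(i)} and \textup{(ii)} hold with
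$$s_0=f_-+\frac{m-1}2\qquad\text{and any}\qquad s_1>f_++\frac{m-1}2.$$
\end{thm}

These are the thresholds of \cite[Section 1.5.1]{HV}.

\subsection{Sketch of Proof}

We reduce to $m=1$ and find coordinates centered at $q$ in which $H_p=\zeta\partial_\zeta-\alpha\cdot\partial_\alpha$. The remaining coordinates $\beta$ run along $\kappa(\Lambda)$ and are conserved, so localizing in them costs nothing. Let $B_h$ quantize $\zeta^se^{-h\zeta}$ times a cutoff in $(\alpha,\beta)$, and put $N(h)=\|B_hu\|^2$. Because $H_pe^{-h\zeta}=h\partial_he^{-h\zeta}$, the commutator identity reads, for constant $f$ and up to errors,
$$hN'(h)+2(s-f)N(h)=-(\text{flux through the cutoff in }\alpha),$$
and the flux is nonnegative. We want $N$ to stay bounded as $h\to0$, and the homogeneous equation has the solution $h^{-2(s-f)}$. For $s<f$ this solution is bounded, and it suffices to control the flux, which is done by the hypothesis on $\Gamma_q$. For $s>f$ the flux can be discarded, and the a priori regularity of $u$ excludes the growing solution.

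\section{Classical Dynamics}\label{sect:dynamics}

\subsection{Normalization}

Replacing $P$ by $-P$ changes neither $f$ nor $\Gamma_q$, so we may assume that $\lambda<0$ near $\kappa^{-1}(q)$. Choose $\mu>0$ on $T^*X\setminus o$, homogeneous of degree $(1-m)/2$, with $\mu^2=-\zeta/\lambda$ near that ray. Let $M=M^*$ be an elliptic operator with principal symbol $\mu$. Using a parametrix, write $u=M\tilde u$ modulo $C^\infty$, and set $\tilde P=MPM\in\Psi^1$. Then for every $s$, with $\tilde s=s-\frac{m-1}2$,
$$\WF^{\tilde s}(\tilde u)=\WF^s(u),\qquad \WF^{\tilde s}(\tilde P\tilde u)=\WF^{s-m+1}(Pu).$$
The principal symbol of $\tilde P$ is $\mu^2p$, so $\Gamma_q$ is unchanged. On $\Lambda$ we have $p=0$ and $H_p=-(\lambda/\zeta)R$, whence $H_{\mu^2p}=R$ on $\Lambda$ near the ray. Finally $\tilde P-\tilde P^*=M(P-P^*)M$, and $\mu^2\gamma=-f$ near the ray.

Dropping the tildes, we may therefore assume that, near $\kappa^{-1}(q)$,
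\begin{equation}\label{eq:normal}
m=1,\qquad H_p=R\ \text{ on }\Lambda,\qquad \sigma_0\Bigl(\frac{P-P^*}{2i}\Bigr)=-f,
\end{equation}
where $f$ is the same function as before. The thresholds are now $s_0=f_-$ and $s_1>f_+$.

\subsection{Linear coordinates}

\begin{lem}\label{lem:coordinates}
On a conic neighborhood of $\kappa^{-1}(q)$ there are coordinates $(\alpha,\beta,\zeta)\in\RR^n\times\RR^{n-1}\times\RR_+$, homogeneous of degrees $0$, $0$, $1$, such that $q$ is the point $\alpha=0$, $\beta=0$ and
\begin{equation}\label{eq:linear}
H_p=\zeta\partial_\zeta-\alpha\cdot\partial_\alpha.
\end{equation}
\end{lem}

\begin{proof}
Start with any coordinates $(\alpha,\beta)$ on $S^*X$, centered at $q$, in which $\kappa(\Lambda)=\{\alpha=0\}$, and adjoin the function $\zeta$. Then $R=\zeta\partial_\zeta$. The vector field $V=R-H_p$ is invariant under dilations and vanishes on $\Lambda$.

Let $a$ be one of the functions $\alpha_j$. Since $\Lambda$ is Lagrangian and $a$ vanishes on it, $H_a$ is tangent to $\Lambda$. Hence $[V,H_a]=0$ on $\Lambda$. On the other hand, $a$ has degree $0$, so $[R,H_a]=-H_a$ and $Va=-H_pa$. Thus
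$$[V,H_a]=-H_a-H_{H_pa}=H_{Va-a}.$$
It follows that $d(Va-a)=0$ on $\Lambda$, that is,
$$V=v_1\cdot\partial_\alpha+v_2\cdot\partial_\beta+v_3\,\zeta\partial_\zeta,\qquad
v_1=\alpha+O(|\alpha|^2),\quad v_2,v_3=O(|\alpha|),$$
with $v_j$ smooth functions of $(\alpha,\beta)$. This is the Euler-like property.

We now apply the Moser argument of \cite{BLM,Meinrenken}. Put $Y=\alpha\cdot\partial_\alpha$. For $0<t\le1$ let $V_t$ be the pullback of $V$ under $(\alpha,\beta,\zeta)\mapsto(t\alpha,\beta,\zeta)$, which is the time $\log t$ flow of $Y$. Then $t\partial_tV_t=[Y,V_t]$, and $V_t=Y+tZ_t$ with
$$Z_t=\frac{v_1(t\alpha,\beta)-t\alpha}{t^2}\cdot\partial_\alpha+\frac{v_2(t\alpha,\beta)}{t}\cdot\partial_\beta+\frac{v_3(t\alpha,\beta)}{t}\,\zeta\partial_\zeta.$$
By Taylor's formula $Z_t$ is smooth up to $t=0$. It is dilation invariant and vanishes on $\Lambda$. Its flow $\Phi_t$, with $\Phi_0$ the identity, therefore exists for $0\le t\le1$ on a conic neighborhood of $\kappa^{-1}(q)$, fixes the points of $\Lambda$, and commutes with dilations. Moreover
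$$t\frac{d}{dt}\Phi_t^*V_t=\Phi_t^*\bigl(t\partial_tV_t+[tZ_t,V_t]\bigr)=\Phi_t^*[Y+tZ_t,V_t]=0.$$
So $\Phi_1^*V=V_0=Y$ and $\Phi_1^*H_p=R-Y$. The coordinates $(\alpha,\beta,\zeta)\circ\Phi_1^{-1}$ have the required properties.
\end{proof}

We use these coordinates from now on. The new $\zeta$ is comparable to the old one, so either may be used in the limits defining $f_\pm$.

\begin{cor}\label{cor:disc}
Under the hypotheses of \textup{(i)}, the set $\{0<|\alpha|\le\epsilon,\ \beta=0\}$ does not meet $\WF^s(u)$ for small $\epsilon>0$.
\end{cor}

\begin{proof}
For small $\epsilon$ this set lies in $U_0$. Let $w=(\alpha,0)$ belong to it. If $w\notin\hS$, then $w\notin\WF^s(u)$ by elliptic regularity. If $w\in\hS$, then $\exp(tW_p)w=(e^{-t}\alpha,0)\to q$ as $t\to+\infty$, so $w\in\Gamma_q\cap U_0$ and the hypothesis applies.
\end{proof}

\section{Commutator Argument}\label{sect:commutator}

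We first state what is needed of the operators. Here and below, upper signs refer to part (ii) and lower signs to part (i). For small $\epsilon,\delta>0$ let
$$K=\{|\alpha|\le\epsilon,\ |\beta|\le\delta\},\qquad K'=K\cap\{|\alpha|\ge\epsilon/2\}.$$

\begin{lem}\label{lem:operators}
Suppose that $0<c<\pm(s-f_\pm)$. For all sufficiently small $\epsilon,\delta>0$ there are bounded families $B_h,G_h,E_h$ in $\Psi^s$ and $F_h$ in $\Psi^{2s-1}$, all localized in $K$, such that $A_h=B_h^*B_h$ satisfies
\begin{equation}\label{eq:identity}
\frac{A_hP-P^*A_h}{2i}-\frac h2\,\partial_hA_h=\pm\bigl(cA_h+G_h^*G_h\bigr)+E_h^*E_h+F_h,
\end{equation}
and
\begin{enumerate}
\item $E_h$ is localized in $K'$;
\item $B_h$ is a smooth function of $h\in(0,1]$ with values in smoothing operators;
\item $h^{s-r}B_h$ is bounded in $\Psi^r$ for every $r\le s$;
\item $B_h\to B_0$ in $\Psi^{s+1}$ as $h\to0$, where $B_0\in\Psi^s$ is elliptic at $q$.
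\end{enumerate}
\end{lem}

Granting the lemma, we prove Theorem~\ref{thm:general} under the normalization \eqref{eq:normal}.

\subsection{The differential inequality}

The hypotheses of (i) persist when $s$ is decreased, and so do those of (ii) as long as $s>s_1$. We may therefore raise the regularity of $u$ at $q$ in finitely many steps of size at most $\frac12$. In (i) we start from any order at which $u$ is regular at $q$, and in (ii) from $s_1$. So we may assume that
$$q\notin\WF^r(u)\quad\text{for some } r\in[s-\tfrac12,s),\qquad\text{with } r>f_+\text{ in (ii)}.$$
Choose constants $0<c'<c<\pm(s-f_\pm)$. In (ii) we require in addition that $c'>s-r$, which is possible because $r>f_+$.

Take $\epsilon,\delta$ so small that Lemma~\ref{lem:operators} applies and $K$ misses $\WF^r(u)\cup\WF^s(Pu)$. In (i), take $\epsilon$ also as in Corollary~\ref{cor:disc}. The compact set $\{\epsilon/2\le|\alpha|\le\epsilon,\ \beta=0\}$ then misses the closed set $\WF^s(u)$, so after decreasing $\delta$ we have $K'\cap\WF^s(u)=\emptyset$ in (i).

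Let $N(h)=\|B_hu\|^2$, a smooth function on $(0,1]$. Every term of \eqref{eq:identity} has a smooth, compactly supported kernel, so we may apply it to $u$ and pair with $u$:
$$\operatorname{Im}\pair{B_hPu,B_hu}-\frac h2N'=\pm\bigl(cN+\|G_hu\|^2\bigr)+\|E_hu\|^2+\pair{F_hu,u}.$$
Multiplying by $\pm1$ and discarding $\|G_hu\|^2$ gives
$$\pm\frac h2N'+cN\le\|B_hPu\|\,N^{1/2}\mp\|E_hu\|^2+|\pair{F_hu,u}|.$$
By \eqref{eq:bounds}, $\|B_hPu\|$ is bounded, so the first term on the right is at most $(c-c')N$ plus a constant. The second is nonpositive in (ii), and is bounded in (i) because $K'\cap\WF^s(u)=\emptyset$. The third is bounded because $2s-1\le2r$. Hence, for a constant $C\ge0$,
\begin{equation}\label{eq:ode}
\pm hN'(h)+2c'N(h)\le C,\qquad 0<h\le1.
\end{equation}

It remains to deduce that $N$ is bounded. Once this is known, $B_hu$ is bounded in $L^2$ and converges to $B_0u$ in $\mathcal D'(X)$ by property (4). Then $B_0u\in L^2$, and $q\notin\WF^s(u)$.

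\subsection{The case $s<s_0$}

With the lower sign, \eqref{eq:ode} says that $-(h^{-2c'}N)'\le Ch^{-2c'-1}$. Integration from $h$ to $1$ gives
$$N(h)\le N(1)+\frac{C}{2c'}.$$

\subsection{The case $s>s_1$}

With the upper sign, \eqref{eq:ode} says that $(h^{2c'}N)'\le Ch^{2c'-1}$. By property (3) and \eqref{eq:bounds}, $h^{2(s-r)}N(h)$ is bounded. Since $c'>s-r$, it follows that $h^{2c'}N(h)\to0$ as $h\to0$. Integration from $0$ to $h$ gives
$$N(h)\le\frac{C}{2c'}.$$
This proves Theorem~\ref{thm:general}.\qed

\section{Construction of Operators}\label{sect:construction}

\begin{proof}[Proof of Lemma~\ref{lem:operators}]
By the definition of $f_\pm$, there is $\zeta_0>0$ such that, for all small $\epsilon$ and $\delta$, the function $\pm(s-f)-c$ has a positive lower bound on $\kappa^{-1}(K)\cap\{\zeta\ge\zeta_0\}$. Its square root is then a symbol of order $0$ on that set.

Take a smooth nonincreasing function $\psi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, for which $\omega(t)=\sqrt{-t\psi(t)\psi'(t)}$ is smooth. One example is $\psi(t)=\exp\bigl(-e^{1/(1-2t)}/(1-t)\bigr)$ on $(\frac12,1)$. Define
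\begin{align*}
\rho_h&=\bigl(1-\psi(\zeta/(2\zeta_0))\bigr)\,\zeta^se^{-h\zeta},&
b_h&=\psi(|\alpha|/\epsilon)\,\psi(|\beta|/\delta)\,\rho_h,\\
g_h&=b_h\sqrt{\pm(s-f)-c},&
e_h&=\omega(|\alpha|/\epsilon)\,\psi(|\beta|/\delta)\,\rho_h,
\end{align*}
and extend $b_h,g_h,e_h$ by zero. They are real and supported over $K$, and $e_h$ is supported over $K'$. Let $B_h,G_h,E_h$ be their images under $\Op(a)=\phi\,a(x,D)\,\phi$. Here $a(x,D)$ is the left quantization in a chart around the base point of $q$, and $\phi$ is a compactly supported cutoff in this chart, equal to $1$ near the projection of $K$.

For each $k\ge0$, the functions $(h\zeta)^ke^{-h\zeta}$ are bounded in $S^0$ on $\{\zeta\ge\zeta_0\}$. The case $k=0$ shows that the three families are bounded in $\Psi^s$. The case $k=1$ shows the same for $h\partial_hB_h$, and the case $k=s-r$ gives (3). Also, $e^{-h\zeta}$ is smooth in $h>0$ with values in $S^{-\infty}$, and tends to $1$ in $S^1$ as $h\to0$. This gives the localization properties, including (1), as well as (2) and (4).

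Now define $F_h$ by \eqref{eq:identity}. We have
$$\frac{A_hP-P^*A_h}{2i}=\frac i2[P,A_h]+\frac{P-P^*}{2i}A_h,$$
so the left side of \eqref{eq:identity} is bounded in $\Psi^{2s}$. By \eqref{eq:normal}, its principal symbol is $\frac12(H_p-h\partial_h)b_h^2-fb_h^2$. By \eqref{eq:linear}, $H_p-h\partial_h$ annihilates both $e^{-h\zeta}$ and $\psi(|\beta|/\delta)$, while
$$\tfrac12H_p\,\zeta^{2s}=s\,\zeta^{2s},\qquad \tfrac12H_p\,\psi(|\alpha|/\epsilon)^2=\omega(|\alpha|/\epsilon)^2.$$
Therefore, for $\zeta\ge2\zeta_0$,
$$\tfrac12(H_p-h\partial_h)b_h^2-fb_h^2=(s-f)b_h^2+e_h^2=\pm\bigl(cb_h^2+g_h^2\bigr)+e_h^2.$$
The region $\zeta\le2\zeta_0$ contributes a bounded family in $S^{-\infty}$. So the terms of order $2s$ cancel, and $F_h$ is bounded in $\Psi^{2s-1}$. It is localized in $K$, because each term in its definition has a factor localized in $K$ and $P$ is properly supported.
\end{proof}

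\end{document}
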